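\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\std}{\mathrm{std}}

\title{Maximal curves of bounded complexity are covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a maximal curve over $\F_{q^2}$ which is a component of a
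system of polynomial equations in $x_1,\dots,x_D,x_1^q,\dots,x_D^q$ of
degree at most $D$. We prove that $X$ is covered by the Hermitian curve
once its genus and the characteristic exceed a constant depending only
on $D$. Thus no formula of bounded degree produces maximal curves of
growing genus outside the Hermitian subcovers in infinitely many
characteristics. The generalized Giulietti--Korchm\'aros curves show
that the condition on the characteristic cannot be dropped. The theorem
makes no assumption on automorphisms, and it applies to curves whose
genus is only linear in $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q$ a power of $p$. A smooth projective
geometrically irreducible curve $X/\F_{q^2}$ of genus $g$ is
\emph{maximal} if it has $q^2+1+2gq$ rational points. The basic example
is the Hermitian curve
\[
 \cH_{q+1}:\quad y^{q+1}=x^q+x,
\]
and every curve that it covers over $\F_{q^2}$ is again maximal
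\cite[Proposition~6]{Lachaud}. The converse was disproved by Giulietti
and Korchm\'aros \cite{GK}. In this paper we show that the converse does
hold, in large characteristic and large genus, for curves given by
equations of bounded degree in the coordinates and their $q$-th powers.

We say that $X$ has \emph{complexity at most $D$} if it is
$\F_{q^2}$-birational to an irreducible component of a set
\[
 \{x\in\mathbb A^D:\ F_1(x,x^q)=\dots=F_s(x,x^q)=0\},
\]
where the $F_i$ are polynomials over $\F_{q^2}$ in $2D$ variables of
degree at most $D$. Higher Frobenius powers can be introduced by adding
variables. For a rational function $f$ of bounded degree and bounded
$m$, the curves $y^q+y=f(x)$ and $y^{(q\pm1)/m}=f(x)$ have bounded
complexity. So do the Hermitian curve, the Fermat curves of degree
$(q+1)/m$, and fibre products of boundedly many such curves along their
coordinate functions.

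The known general criteria for being a Hermitian subcover ask for many
automorphisms or for a large genus. Tafazolian \cite{Taf} showed, for
odd $q$ and $g\ge2$, that transitivity on the rational points singles
out the Hermitian curve and one curve over $\F_{25}$. For $q=p$ and
$g\ge2$, Bartoli, Montanucci and Torres \cite{BMT} proved that more than
$84(g-1)$ automorphisms force a Galois cover by $\cH_{q+1}$. Ma and Wang
\cite{MW} obtained such a cover whenever $q\ge125$ and $g>q^{5/3}/2$. In
the other direction, the families of \cite{GK,GGS,BM,MW2} depend on a
proper subfield of $\F_q$, and Beelen, Montanucci and Niemann \cite{BMN}
found a curve of genus $17$ over $\F_{11^2}$ which is not a Hermitian
subcover. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $D$ there is a constant $c=c(D)$ with the following property.
Let $p>c$, and let $X/\F_{q^2}$ be a maximal curve of complexity at most
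$D$ and genus $g>c$. Then $X$ is $\F_{q^2}$-covered by $\cH_{q+1}$. More
precisely, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g>q^2/c$, and $X$ is a Galois quotient of $\cH_{q+1}$;
\item $q/c<g<cq$, and there is a cover $Y\to X$ of degree at most $c$ by
a Galois quotient $Y$ of $\cH_{q+1}$. Geometrically, $Y$ is either a curve
$w^m=u^q-u$ with $m\mid q+1$, or an abelian cover of $\PP^1$ unramified
outside three points.
\end{enumerate}
\end{theorem}

Since $g\le q(q-1)/2$, we obtain the following corollary.

\begin{corollary}
A sequence of maximal curves of bounded complexity, with genus tending
to infinity and none of them covered by the Hermitian curve, involves
only finitely many characteristics and only finitely many terms with
$q=p$.
\end{corollary}

Such sequences do exist. For a fixed prime power $r>2$ and $q=r^n$ with
$n\ge5$ odd, the curves
$x^r+x=y^{r+1}$, $z^{(q+1)/(r+1)}=y^{r^2}-y$ of \cite{GGS} have bounded
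complexity and are not covered by $\cH_{q+1}$ \cite{MW2}. Hence the
hypothesis $p>c$ is necessary. We do not compute $c(D)$, and the theorem
says nothing about isolated curves such as that of \cite{BMN}.

Case (i) follows from \cite{MW}. What is new is the dichotomy and case
(ii), which lies far below the range of that paper. We first realize $X$
inside a cover of $\PP^1\times\PP^1$, restricted to the graph of
Frobenius. Counting points then shows that the inertia groups act by
reflections on every irreducible constituent of the permutation
representation. We classify these actions, and a rigidity statement for
local systems leads to explicit equations. The passage to difference
fields follows Hrushovski \cite{Hr}. The use of Weil descent to count
points has a precedent in \cite{RW}, and the computation in
Section~\ref{sec:count} uses the twisted Frobenius--Schur indicator of
\cite{KM}.

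Throughout, $k=\overline{\F}_q$, and representations are complex. A
\emph{reflection} is a linear map $r$ of finite order with $\rk(r-1)=1$.
We write ${}^\phi\alpha=\phi\alpha\phi^{-1}$.

\section{Preliminaries}

\subsection{Maximal curves}

We use \cite[Theorem~A(ii) and Lemma~2.2]{MW}.

\begin{lemma}\label{lem:MW}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $q\ge125$, a maximal curve over $\F_{q^2}$ of genus greater
than $(q^{5/3}-2q+q^{2/3})/2$ is a Galois quotient of $\cH_{q+1}$.
\item A cover over $k$ between $\F_{q^2}$-maximal curves, with target of
genus at least two, is defined over $\F_{q^2}$.
\end{enumerate}
\end{lemma}

\subsection{Reflection groups}

We use the Shephard--Todd classification, for which we refer to
\cite{LT}. An irreducible reflection group of rank at least two is a
monomial group $G(m,e,n)$ with $m\ge2$, a symmetric group $S_n$ with
$n\ge5$, or one of the primitive groups $G_4,\dots,G_{37}$. The only
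group in the last list with trivial centre is $G_{35}=W(E_6)$. A monomial
group has a unique system of imprimitivity unless it is
$G(2,1,2)\simeq G(4,4,2)$, $G(4,2,2)$, $G(3,3,3)$ or $G(2,2,4)$. By
theorems of Steinberg, stabilizers of vectors are parabolic reflection
subgroups, and exterior powers of the reflection representation are
irreducible.

\subsection{Covers branched along the diagonal}

In this subsection the ground field is $\C$. Let $V\subset\PP^1$ be a
nonempty Zariski open set and $\Delta$ the diagonal.

\begin{lemma}\label{lem:rigid}
Let $\sigma$ be a local system with finite monodromy on
$(V\times V)\setminus\Delta$. Assume that it is irreducible on the
general fibres of both projections, and that its monodromy along
$\Delta$ is a reflection. Then its restriction $\sigma_x$ to a general
fibre is rigid in the sense of \cite{Katz}, that is,
$H^1(\PP^1,j_*\End\sigma_x)=0$.
\end{lemma}

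\begin{proof}
Let $d$ be the rank. On $V\times V\times\PP^1$, with coordinates
$(x,x',y)$, put
$\mathcal G=j_*\bigl(\sigma(x,y)\otimes\sigma^\vee(x',y)\bigr)$. The
singular divisor has normal crossings and the monodromy is finite, so
$\mathcal G$ is an intersection complex up to shift. Let $f$ be the
projection to $V\times V$.

On a fibre of $f$ with $x\ne x'$, the rank of $\mathcal G$ drops by $d$
at each of $x$ and $x'$, and $H^0=H^2=0$. On a fibre with $x=x'$ it drops
by $2d-1$ at $x$, while $H^0=0$ and $\dim H^2=1$. Comparing Euler
characteristics shows that $\dim H^1$ is the same on all fibres, and
equals $\dim H^1(j_*\End\sigma_x)$. By the decomposition and relative
hard Lefschetz theorems \cite{BBD}, $Rf_*\mathcal G$ is the direct sum of
$j_*\mathcal K[-1]$, with $\mathcal K$ a semisimple local system off
$\Delta$, and a sheaf on $\Delta$ placed in degree two. As the stalks of
$j_*\mathcal K$ have constant dimension, $\mathcal K$ extends to
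$V\times V$.

Suppose that $\mathcal K\ne0$. Then it has a summand
$\mathcal A\boxtimes\mathcal B$, and so
\[
 H^5_c\bigl(V\times V\times\PP^1,\
 \mathcal G\otimes(\mathcal A\boxtimes\mathcal B)^\vee\bigr)\ne0 .
\]
Now project to the $y$-line. On a general fibre the sheaf is an external
product of two sheaves on $V$. Each has $H^2_c=0$, because
$\sigma(\cdot,y)$ is irreducible and ramified at $y$, whereas
$\mathcal A$ and $\mathcal B$ are unramified there. Hence the direct
images with compact support have finite support in degrees $3$ and $4$,
and vanish in higher degrees. This gives $H^5_c=0$, a contradiction.
\end{proof}

In rank two, the Euler characteristic formula shows that a rigid system
has exactly three nonscalar local monodromies.

\begin{lemma}\label{lem:trinomial}
Let $\Sigma\to\PP^1\times\PP^1$ be a normal cover of degree $n\ge3$,
branched only along $\Delta$ and fibres. Assume that the monodromy along
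$\Delta$ is a transposition, and that the monodromy group on the general
fibres of both projections is $S_n$. Then there are coordinates $u,u'$
on the two factors in which $\Sigma$ is birational to
\[
 uu'=z^a(1-z)^b,\qquad a+b=n,\quad \gcd(a,b)=1 .
\]
\end{lemma}

\begin{proof}
For $s\in\PP^1$ let $\alpha_s$ and $\beta_s$ be the monodromies along
$x=s$ and $y=s$. Call a permutation \emph{uniform} if all its cycles,
including fixed points, have the same length.

The local monodromy group at $(s,s)$ is generated by $\alpha_s,\beta_s$
and a transposition $\tau$, with $\zeta=\alpha_s\beta_s\tau$ central. Let
$O$ be its orbit containing the support of $\tau$. The reduced fibre of
$\Sigma$ over $x=s$ is connected. It is unibranch except at the point
corresponding to $O$, since at any other point the local monodromy group
is the decomposition group of the line $x=s$. So all its components pass
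through that point, and every cycle length of $\alpha_s$ occurs on $O$.
The same holds for $\beta_s$. On $O$ the element $\zeta$ is semiregular
and commutes with $\tau$. If it is nontrivial, it swaps the two points
moved by $\tau$. The abelian groups $\langle\alpha_s,\zeta\rangle$ and
$\langle\beta_s,\zeta\rangle$ are then transitive on $O$, so $\alpha_s$
and $\beta_s$ are uniform. If $\zeta$ is trivial on $O$, one of
$\alpha_s,\beta_s$ has one cycle on $O$ and the other has two. Thus:
\begin{quote}
if one of $\alpha_s,\beta_s$ is not uniform, it has exactly two cycle
lengths, and the other is uniform of order at least $3$.
\end{quote}

Let $f\colon Y\to\PP^1$ be the cover of the $y$-line over a general $x$.
Apply Lemma~\ref{lem:rigid} to the standard representation $\std$ of
$S_n$. Since $\std\subset\End\std$, both components of
$Y\times_{\PP^1}Y$ are rational. If $\beta_s$ has $i$ cycles of length
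$d_1$ and $j$ of length $d_2\ne d_1$, put
$\delta_s=ij(d_1+d_2-2\gcd(d_1,d_2))$. Put $\delta_s=0$ if $\beta_s$ is
uniform. Riemann--Hurwitz for $Y$ and for $Y\times_{\PP^1}Y$ gives
\begin{equation}\label{eq:RH}
 \sum_s\operatorname{ind}\beta_s=2n-3,\qquad \sum_s\delta_s=n-2,
\end{equation}
where $\operatorname{ind}$ is $n$ minus the number of cycles. The same
holds for the $\alpha_s$.

A nonuniform permutation with $i\ge2$ fixed points has
$\delta\ge i(n-i)/2\ge n-2$. So if at least two of the $\beta_s$ are
nonuniform, each has at most one fixed point, and their indices add up
to at least $n-1$. If two of the $\alpha_s$ were also nonuniform, two
further $\beta_s$ would contribute at least $4n/3$, contrary to
\eqref{eq:RH}. After exchanging the factors if necessary, exactly one
$\beta_s$ is therefore nonuniform, say of type $(d_1^i,d_2^j)$.

Let $m_1,\dots,m_l$ be the orders of the other nontrivial $\beta_s$. They
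are pairwise coprime, since $f$ is indecomposable and not cyclic, and
$l\ge1$ by \eqref{eq:RH}. We claim that $l=1$.

Suppose that there are three of these branch points and integers
$m_1,m_2,m_3\ge2$ with $\sum1/m_\nu>1$, such that $m_\nu$ divides all
ramification indices over the $\nu$-th point, with at most two exceptions
in total. The Galois cover $\PP^1\to\PP^1$ of signature $(m_1,m_2,m_3)$
then pulls back to a cover of $Y$ with cyclic monodromy. So $f$ factors
through a subcover of degree greater than one. This is impossible, as $f$
is indecomposable and has the fourth branch point $x$.

If $l\ge3$, then \eqref{eq:RH} forces the orders $2,3,5$, which we have
just excluded. If $l=2$, then
\[
 i+j=3+n\Bigl(1-\frac1{m_1}-\frac1{m_2}\Bigr)>3,\qquad
 ij\bigl(d_1+d_2-2\gcd(d_1,d_2)\bigr)=n-2 .
\]
So $\gcd(d_1,d_2)\le2$. If it equals $1$, the second equation reads
\[
 i(j-1)(d_1-1)+j(i-1)(d_2-1)=i+j-2,
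\]
and the type is $(1^2,2^j)$, or $(2,d^j)$ with $d$ odd. The type
$(2,1^j)$ would give $n/m_1+n/m_2=4$, although $m_1m_2\mid n$. Take
$m_3=d$ for the type $(2,d^j)$ with $d\ge3$, and $m_3=2$ in the remaining
cases. Then $i+j<3+n/m_3$, so $\sum1/m_\nu>1$, and we are again in the
excluded situation.

Hence $l=1$, and \eqref{eq:RH} gives $i=j=1$ and $m_1=n$. Thus $f$ is a
multiple of $z^a(1-z)^b$, where the multiplier is determined by the
third branch point $x$. As $f$ has no automorphisms, this description
holds over $\C(x)$.
\end{proof}

\section{Reduction to a surface}\label{sec:red}

Suppose that Theorem~\ref{thm:main} fails for some $D$. Choose a
counterexample for each $c=1,2,\dots$, and a nonprincipal ultrafilter on
this sequence. We omit the index. All statements, including those with
$O(\cdot)$, $o(\cdot)$ and $\ll$, are meant along the ultrafilter. An
object is \emph{bounded} if it is defined by boundedly many polynomials
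of bounded degree. Equivalently, it comes from an object of finite type
over the ultraproduct of the fields $k$, which has characteristic zero.
In particular, bounded covers are tame, and
Lemmas~\ref{lem:rigid} and~\ref{lem:trinomial} apply to them.

By Lemma~\ref{lem:MW}(i) we have $g=o(q^2)$. Put $K=\F_{q^2}(X)$.

\begin{lemma}\label{lem:param}
There are $t\in K$ and a bounded $j$ such that the coordinates of $X$
satisfy bounded algebraic equations over $t,t^q,\dots,t^{q^j}$.
\end{lemma}

\begin{proof}
Let $K^*\supset k_0$ be the ultraproducts of $K\supset\F_{q^2}$, and let
$\varphi$ be the $q$-th power map. If $f\in K^*$ is algebraic over
$k_0(f_1,\dots,f_m)$, then
\begin{equation}\label{eq:height}
 \deg f\ll\deg f_1+\dots+\deg f_m .
\end{equation}
Hence, if $L\subset K^*$ is finitely generated and transcendental over
$k_0$, then $\varphi L$ is not algebraic over $L$. Call $L$
\emph{admissible} if $L\cdot\varphi L$ has transcendence degree one over
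$L$, and the coordinates $x$ are algebraic over
$L\cdot\varphi L\cdots\varphi^jL$ for some $j$.

The field $k_0(x)$ is admissible. Indeed, let $S$ and
$Z\subset S\times S^{(q)}$ be the loci of $x$ and $(x,\varphi x)$. The
generic point of $X$ is a smooth point of $S$. At this point the
intersection of $Z$ with the graph of Frobenius has dimension at least
$\dim Z-\dim S$. This intersection satisfies the equations $F_i=0$, of
which $X$ is a component. So $\dim Z-\dim S\le1$.

Choose an admissible $L$ of least transcendence degree $n$. It suffices
to exclude $n\ge2$. The field $L$ contains a separating element $v$,
since otherwise all $dx_i$ would vanish. The derivation $\partial=d/dv$
kills $\varphi L$, and so it preserves $L\cdot\varphi L$, which is
algebraic over $(\varphi L)(v)$.

Suppose that $\partial y$ is transcendental over $L$ for some $y\in L$.
Let $\delta$ be the largest degree in a set of generators of $L$. They
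generate a subfield of $K$ of bounded index, whose genus $g_L$ is
$O(\delta^2)$ by Castelnuovo's inequality. Since $\varphi L$ is algebraic
over $L(\partial y)$, \eqref{eq:height} gives
$q\delta\ll\delta+\deg\partial y\ll\delta+g_L$. Therefore $\delta\gg q$
and $g\ge g_L\gg q^2$, a contradiction.

So $\partial$ preserves the algebraic closure $L'$ of $L$ in
$L\cdot\varphi L$, and defines a vector field on a model of $L'$. The
locus over $\overline{\varphi L}$ of the generic point of this model is
an integral curve of the vector field. By uniqueness of integral curves
it is also defined over $\overline L$. Hence
$\overline L\cap\overline{\varphi L}$ has transcendence degree at least
$n-1$. It follows that $M=\ker(\partial|_{L'})$ has transcendence degree
$n-1$ and is algebraic over $\varphi L$. A separable element of $K/K^q$
lies in $K^q$, so $M=\varphi L_1$ with $L_1$ algebraic over $L$. Then
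$L_1\cdot\varphi L_1\subset\overline L$ has transcendence degree $n$, and
$L_1$ is admissible. This contradicts the choice of $L$.
\end{proof}

Let $\Gamma\subset\mathbb A^{j+1}$ be the curve $t_i=t^{q^i}$. No nonzero
bounded polynomial vanishes on it. By Lemma~\ref{lem:param} there is a
bounded Galois extension $E$ of $k(t_0,\dots,t_j)$, normal over
$\F_{q^2}(t_0,\dots,t_j)$, with the following property: if
$\widetilde\Gamma$ is a component of the preimage of $\Gamma$ in the
corresponding cover, then $K$ embeds in $k(\widetilde\Gamma)$ over
$\F_{q^2}(t)$. We choose $j$ minimal for which such an $E$ exists. Since
$g$ is unbounded, $j\ge1$.

Let $G$ be the Galois group and $G_\Gamma$ the stabilizer of
$\widetilde\Gamma$. Then $G_\Gamma$ is transitive on the set $\Xi$ of
these embeddings. Call a prime divisor of $\mathbb A^{j+1}$, or one above
it, \emph{long} if its equation involves both $t_0$ and $t_j$. Let
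$N\triangleleft G$ be generated by the inertia groups of the long
divisors.

\begin{lemma}\label{lem:conn}
We have $N\le G_\Gamma$.
\end{lemma}

\begin{proof}
Let $\Sigma\to U\subset\mathbb A^{j+1}$ be the \'etale part of the cover
and $Y$ the preimage of $\Gamma$. Choose a bounded even $\nu>2j$ such
that $\Sigma$, the action of $G$ and the components of $Y$ are defined
over $\F_{q^\nu}$. Then $Y(\F_{q^\nu})$ is the set of $\F_q$-points of a
twisted form of the fibre product
\[
 \Sigma_\nu=\prod_{i\in\mathbb Z/\nu}\Sigma^{(q^i)}(t_i,\dots,t_{i+j})
\]
over an open part of $\mathbb A^\nu$. A long divisor of one factor is
unramified in all the others. So the monodromy group of $\Sigma_\nu$
contains $N^\nu$, and $\Sigma_\nu\to\Sigma_\nu/N^\nu$ is a bijection on
geometric components. By Lang--Weil \cite{LW}, the numbers of
$\F_{q^\nu}$-points of $Y$ and $Y/N$ differ by $O(q^{\nu-1/2})$. Each
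component of these curves has genus $O(q^j)$ and $O(q^j)$ punctures, so
it has $q^\nu+O(q^{j+\nu/2})$ such points. Thus $Y$ and $Y/N$ have
equally many components.
\end{proof}

\begin{lemma}\label{lem:depth}
We have $j=1$, and $N$ acts nontrivially on $\Xi$.
\end{lemma}

\begin{proof}
Over the algebraic closure of $k(t_1,\dots,t_{j-1})$, the field $E^N$
defines a cover of $\PP^1\times\PP^1$ branched only along fibres. By the
K\"unneth formula for fundamental groups, $E^N$ lies in the compositum of
bounded extensions of $k(t_0,\dots,t_{j-1})$ and of $k(t_1,\dots,t_j)$.
We may shift the variables of the second extension down by one and take
$q$-th roots of its coefficients; this does not change the resulting
extension of $k(t)$. By the minimality of $j$, the group $N$ acts
nontrivially on $\Xi$. So does the inertia group $I$ of some long divisor
$\widetilde Z$.

Let $P=0$ be the image of $\widetilde Z$. By Riemann--Roch, choose
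$f\in E$ whose only pole, as a function on the curve
$E/k(t_0,\dots,t_{j-1})$, is $\widetilde Z$. The coefficients of its
characteristic polynomial have the form $A/(RP^m)$, where $R$ does not
involve $t_j$ and $\deg_{t_j}A\le m\deg_{t_j}P$. Let $Q$ be the product
of $R$, $\partial P/\partial t_0$ and the equations of the other branch
divisors. The resultant of $P$ and $Q$ in $t_j$ has degree $O(q^{j-1})$
on $\Gamma$. Also, $\partial P/\partial t_0$ restricts to the derivative
of $P|_\Gamma$. Hence the zeros of $P|_\Gamma$ at which $Q$ vanishes have
total multiplicity $O(q^{j-1})$. At the other zeros $\Gamma$ meets the
branch divisor transversally at a smooth point. The points of
$\widetilde\Gamma\cap\widetilde Z$ above them have inertia group $I$.

Since $t_j$ is algebraic over $k(t_0,\dots,t_{j-1},f)$, the degree of $f$
on $\widetilde\Gamma$ is $\gg q^j$. Its poles at the points just described
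have bounded order, and its other poles have total order $O(q^{j-1})$. So
$I$ is the inertia group of $\gg q^j$ points, and Riemann--Hurwitz gives
$g\gg q^j$. Thus $j=1$.
\end{proof}

\section{Counting rational points}\label{sec:count}

Write $(t,t')=(t_0,t_1)$. For a Galois cover $C$ of the $t$-line with
group $\Lambda$, let $C'=C^{(q)}$ be its twist, viewed as a cover of the
$t'$-line with group $\Lambda'\simeq\Lambda$. Let $\Fr\colon C\to C'$ be
the Frobenius map. After a bounded enlargement of $E$ we may assume the
following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The automorphism of $k(t,t')$ which swaps $t$ and $t'$ and raises
constants to the $q$-th power extends to $E$.
\item $E^N=k(C\times C')$ for some such $C$.
\item Let $G^h$ and $G^v$ be the subgroups of $G$ fixing $k(C')$ and
$k(C)$, respectively. Every irreducible representation $\sigma$ of $N$
extends to its stabilizer $G^h_\sigma$ in $G^h$.
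\end{enumerate}
Here (b) follows from the K\"unneth formula. The obstruction in (c) lies
in $H^2(G^h_\sigma/N,\C^*)$. It dies when $C$ is enlarged, because
fundamental groups of affine curves in characteristic zero are free. By
Lemma~\ref{lem:conn}, we may take $\widetilde\Gamma$ to be the full
preimage of the graph of $\Fr$.

Let $\cP$ be the set of points in which the long branch divisors meet the
geometric generic fibre of $C\times C'\to C$. The group $\Lambda'$ acts
freely on $\cP$. Fixing roots of unity attaches to each point of $\cP$ a
conjugacy class of inertia generators $r\in N$. For a representation
$\sigma$ of $N$, its \emph{support} $\cP_\sigma$ is the set of points with
$\sigma(r)\ne1$. Let $Z_\sigma\subset C\times C'$ be the corresponding
divisor, and put $e_\sigma=\sum_{\cP}\rk(\sigma(r)-1)$.

Let $\Phi$ be the set of extensions $\phi$ as in (a) which restrict to the
canonical map $k(C)\to k(C')$. Thus $\phi f=f^q$ on $\widetilde\Gamma$ for
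$f\in k(C)$. For $\phi\in\Phi$ we have $\Phi=G^h\phi$ and
${}^\phi G^h=G^v$. The group $G_\Gamma$ is generated by $N$ and the
elements $\alpha\,{}^\phi\alpha$ with $\alpha\in G^h$. Both $G_\Gamma$ and
$\phi^2$ act on $\Pi=\C^\Xi$.

\begin{proposition}\label{prop:count}
Let $\sigma\ne1$ be an irreducible $N$-submodule of $\Pi$. Let
$\Lambda_\sigma$ and $\Lambda'_\sigma$ be its stabilizers in $\Lambda$ and
$\Lambda'$, and put $B=C/\Lambda_\sigma$ and $B'=C'/\Lambda'_\sigma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each inertia generator acts on $\sigma$ trivially or as a
reflection, and $\cP_\sigma$ is a single $\Lambda'_\sigma$-orbit.
\item $B$ is rational, $B'=B^{(q)}$, and $Z_\sigma$ is the preimage of the
graph $\Delta$ of an isomorphism $B\to B'$.
\item $\sigma$ extends to a representation $\hat\sigma$ of
$G_\sigma=\Gal(E/k(B\times B'))$ such that $G_\Gamma\cap G_\sigma$
preserves each copy of $\sigma$ in $\Pi$ and acts on it through
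$\hat\sigma$.
\item Some $\phi\in\Phi$ preserves $Z_\sigma$. For every such $\phi$ there
is a nondegenerate bilinear form with
$\langle\hat\sigma(\alpha)v,\hat\sigma({}^\phi\alpha)v'\rangle
=\langle v,v'\rangle$ for all $\alpha\in G^h_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m_\sigma$ be the multiplicity of $\sigma$ in $\Pi$. By the
Castelnuovo--Severi inequality, a bounded long divisor of degree $d$ over
$C$ meets the graph of $\Fr$ in $dq+O(\sqrt q)$ points. As in
Lemma~\ref{lem:depth}, all but $O(1)$ of these intersections are
transversal and lie on no other branch divisor. The fibres account for
$O(1)$ branch points. Riemann--Hurwitz for $X\to\PP^1$ gives
\begin{equation}\label{eq:genus}
 2g=\frac q{|\Lambda|}\sum_{\sigma\ne1}m_\sigma e_\sigma+O(\sqrt q).
\end{equation}

For an unramified point $P\in\widetilde\Gamma$ over $t\in\F_{q^2}$, there
is a unique $\phi\in\Phi$ with $(\phi f)(P)=f(P)^q$ for all $f$ regular at
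$P$. The Frobenius element at $P$ is then $\phi^2$. Conversely, each
$\phi\in\Phi$ defines an $\F_q$-form of the surface with function field
$E$. This form has $q^2+O(q^{3/2})$ rational points, and they lie on
$\widetilde\Gamma$. Hence
\begin{equation}\label{eq:points}
 \#X(\F_{q^2})=\frac{q^2}{|\Lambda|}\sum_{N\phi\subset\Phi}
 \frac1{|N|}\sum_{n\in N}\tr\Pi\bigl(n\,{}^\phi n\,\phi^2\bigr)
 +O(q^{3/2}).
\end{equation}
The subspace $\Pi^N$ contributes $q^2$, as $G_\Gamma$ is transitive.

Call $\phi$ \emph{good} for $\sigma$ if there is a nondegenerate form with
$\langle\sigma(n)v,\sigma({}^\phi n)v'\rangle=\langle v,v'\rangle$. If
$\phi$ is not good, the $\sigma$-isotypic part contributes zero to the
inner average, by Schur orthogonality. If $\phi$ is good, define $S_\phi$
by $\langle v,v'\rangle=\langle v',S_\phi v\rangle$. It is unitary and
carries $\sigma(n)$ to $\sigma({}^{\phi^2}n)$. So on the isotypic part
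$\sigma\otimes\C^{m_\sigma}$ we have $\Pi(\phi^2)=S_\phi\otimes T_\phi$,
with $T_\phi$ unitary. By Schur orthogonality the contribution is
$\tr T_\phi$.

The good elements form either the empty set or a coset $G^h_\sigma\phi$.
In the second case ${}^\phi G^h_\sigma=G^v_\sigma$. The set $\cP_\sigma$ is
nonempty and $\Lambda'_\sigma$-stable. Therefore
\[
 \Bigl|\sum_{N\phi\ \mathrm{good}}\tr T_\phi\Bigr|
 \le m_\sigma|\Lambda'_\sigma|\le m_\sigma|\cP_\sigma|
 \le m_\sigma e_\sigma .
\]
The main coefficients in \eqref{eq:genus} and \eqref{eq:points} are
rational numbers with bounded denominators. So maximality forces
equality throughout, and $T_\phi=1$ for every good $\phi$. This proves
(i). A good $\phi$ preserves $Z_\sigma$, so the image of $Z_\sigma$ in
$B\times B'$ has degree one over both factors. It follows that the good
elements are exactly those preserving $Z_\sigma$.

Fix a good $\phi$ and an extension $\sigma^h$ of $\sigma$ to $G^h_\sigma$.
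Define an extension $\sigma^v$ to $G^v_\sigma$ by
$\langle\sigma^h(\alpha)v,\sigma^v({}^\phi\alpha)v'\rangle
=\langle v,v'\rangle$. The form belonging to $\alpha\phi$ is
$\langle v,\sigma^h(\alpha)^{-1}v'\rangle$, whence
$S_{\alpha\phi}=\sigma^h(\alpha)\sigma^v({}^\phi\alpha)S_\phi$. Since
$T_{\alpha\phi}=T_\phi=1$, we get
\[
 \Pi(\alpha\,{}^\phi\alpha)=\sigma^h(\alpha)\sigma^v({}^\phi\alpha)\otimes1
\]
on the isotypic part. By Schur's lemma,
$\sigma^h(\alpha)\sigma^v(\beta)\sigma^h(\alpha)^{-1}$ and
$\sigma^v(\alpha\beta\alpha^{-1})$ differ by a scalar. The last formula and
the multiplicativity of $\Pi$ show that this scalar is $1$. So
$\hat\sigma(\alpha\beta)=\sigma^h(\alpha)\sigma^v(\beta)$ is a
representation, and it satisfies (iii) and (iv).

Finally, $\det\hat\sigma$ is ramified along $\Delta$, and elsewhere only
along fibres. By Kummer theory, $i\Delta$ is divisible by $m$ modulo fibres
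and linear equivalence, for some $m\nmid i$. Acting on the Jacobian of $B$
shows that $B$ is rational.
\end{proof}

Part (iv) will be used through the following remark, where we identify
roots of unity of order prime to $p$ in $\C$ and in $k$. Let $\phi$
normalize a subgroup $G_1\le G$, and let $\psi$ be a character of $G_1$
with $\psi(\alpha)\psi({}^\phi\alpha)=1$ for $\alpha\in G^h\cap G_1$. If
$w\in E^*$ transforms by $\psi$, then
\begin{equation}\label{eq:kummer}
 \phi(w)\,w^q\ \text{ is fixed by }G^v\cap G_1 .
\end{equation}
Indeed, ${}^\phi\alpha$ multiplies it by
$\psi(\alpha)^q\psi({}^\phi\alpha)^q$.

\begin{lemma}\label{lem:linear}
If $\sigma$ is a character of order $m$, then $m\mid q+1$, and
$\hat\sigma|_{G_\Gamma\cap G_\sigma}$ defines the cover $w^m=u^q-u$ of $B$
for a suitable coordinate $u$. Its branch points are the $b\in B$ with
$(b,\Fr b)\in\Delta$.
\end{lemma}

\begin{proof}
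By Lang's theorem we can choose $u$ so that $\Delta$ is $u=u'$, where
$u'=\phi u$. Then $\phi u'=u$. The character $\hat\sigma$ has a Kummer
generator with $w^M=(u-u')^ih(u)h'(u')$, where $i/M$ has order $m$ in
$\mathbb Q/\mathbb Z$. Put $h_1(u')=\phi(h(u))\,h'(u')^q$. By
\eqref{eq:kummer}, $(u-u')^{i(q+1)}h_1(u')$ is an $M$-th power in
$\overline{k(u)}(u')$. So $m\mid q+1$ and $h_1$ is an $M$-th power. Since
$h_1(u^q)=(h(u)h'(u^q))^q$, the factor $h(u)h'(u')$ becomes an $M$-th power
on $\widetilde\Gamma$.
\end{proof}

\section{The monodromy group}\label{sec:group}

Fix an $N$-orbit $\Omega\subset\Xi$. Then $|\Omega|>1$ by
Lemma~\ref{lem:depth}. In this section we replace $N$ by its image on
$\Omega$. It is generated by the set $\cR$ of nontrivial inertia
generators. A \emph{constituent} is a nontrivial irreducible submodule of
the algebra $\C^\Omega$. The product $\sigma\sigma'$ of two constituents is
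a nonzero quotient of $\sigma\otimes\sigma'$. By
Proposition~\ref{prop:count}(i), the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\rk(r-1)\le1$ on every constituent, for all $r\in\cR$.
\item The reflections attached to the points of $\cP_\sigma$ are conjugate
under the normalizer of $\sigma(N)$. The $\sigma(N)$-classes which occur
do so equally often.
\item A nonempty intersection of two supports is a free orbit of a
subgroup of $\Lambda'$, and its size divides the size of each support.
\end{enumerate}

\subsection{Nonlinear constituents}

Given an invariant partition of $\Omega$ into $n$ blocks, let $\std$ be
the module of functions with sum zero that are constant on blocks. Call a
submodule \emph{monomial} if it has a basis $x_1,\dots,x_n$, where $x_i$
is nonzero exactly on the $i$-th block.

\begin{lemma}\label{lem:one}
A constituent of dimension two has dihedral image $G(m,m,2)$. A
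constituent $\sigma$ of dimension at least three has multiplicity one. For
a suitable partition, it is either $\std$ with image $S_n$, or monomial
with image $G(m,m,n)$, $m\ge2$.
\end{lemma}

\begin{proof}
The functions $f\bar f'$ with $f,f'\in\sigma$ give a constituent $\tau$
which embeds in $\End\sigma$. Suppose that $W=\sigma(N)$ is one of
$G_4,\dots,G_{37}$. In rank two, $\tau$ is the adjoint representation,
contrary to (P1). In higher rank, the kernel of $\tau$ in $W$ is a
reducible normal subgroup. It is isotypic by primitivity, and hence
scalar, since a reflection is not a nontrivial tensor product. So
$W/Z(W)\simeq\tau(N)$ is an irreducible reflection group. Its centre is
trivial, because abelian normal subgroups of $W$ are scalar. By
inspection of the groups $W/Z(W)$ in \cite{LT}, only $G_{29}$ and
$W(E_6)$ remain. For $G_{29}$ the group $\tau(N)$ would be $G(2,2,5)$,
which has $20$ reflections, whereas the $40$ conjugate reflections of
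$G_{29}$ have distinct images. For $W(E_6)$ we would have $\dim\tau=6$,
whereas the summands of $\End\sigma$ have dimensions $1,15,20$.

If $W=G(m,e,n)$ with $e<m$, both diagonal and nondiagonal reflections are
needed to generate $W$. By (P2), $W$ is $G(2,1,2)$, which is dihedral, or
$G(4,2,2)$. In the last case the three classes of reflections occur
equally often, and $\tau$ is a character which is nontrivial on exactly
two of them. This contradicts (P3).

Now let $\dim\sigma\ge3$. If $\sigma$ occurred twice, $\Lambda^2\sigma$
would be a constituent by Frobenius reciprocity, contrary to (P1). So
evaluation maps $\Omega$ onto the orbit of a vector $v\in\sigma^\vee$ whose
stabilizer is a maximal parabolic subgroup. We must show that this orbit
is a simplex or lies on a system of coordinate axes.

For $W=S_n$ with $n\ge5$, the orbit is the set of $i$-subsets. If
$2\le i\le n-2$, the representation $(n-2,2)$ occurs, and on it
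$\rk(r-1)=n-3>1$. Let $W=G(m,m,n)$, with $(m,n)$ different from $(2,3)$,
$(2,4)$ and $(3,3)$. If $v$ had two nonzero coordinates, some constituent
would contain the weights $x_i\bar x_j$, $i\ne j$, of the diagonal
subgroup. A reflection swaps at least two pairs of these weights, contrary
to (P1). For $G(2,2,3)=S_4$ the two types of maximal parabolic subgroups
give the simplex and the axes. For $G(3,3,3)$, and for type $A_3$ in
$G(2,2,4)$, the fixed line is an axis of one of the systems of
imprimitivity. There remains the orbit of the $24$ roots of $G(2,2,4)$. It
has permutation rank $7$, and a reflection acts on it with $9$
transpositions, contrary to (P1).
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that some constituent has dimension at least three. Then there is
a partition into $n\ge3$ blocks such that every constituent is $\std$ or
monomial, and every $r\in\cR$ swaps two blocks and fixes all other points.
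\end{lemma}

\begin{proof}
Suppose first that Lemma~\ref{lem:one} gives a partition with $n\ge4$ for
some constituent. Let $\sigma'$ be any constituent, of dimension $d$.
Assume that $\ker\sigma'$ acts nontrivially on the blocks. Then it is
transitive on them, so $\std\otimes\sigma'$ embeds in $\C^\Omega$.
Restriction to $\ker\sigma'$ shows that this module has at most $d$
irreducible summands. If some $r\in\cR$ is nontrivial on both factors, then
$\rk(r-1)\ge(n-2)+(d-1)>d$. Otherwise the tensor product is irreducible,
and $\rk(r-1)=n-1$ for some $r$. Both contradict (P1).

So $S_n$ is a quotient of $\sigma'(N)$, and $d\ge3$. Let $\std'$ belong to
the partition of $\sigma'$, which has $n'$ blocks. Applying the same
conclusion to $\std'$ gives $n'=n$ and $\std'\simeq\std$. By multiplicity
one the two partitions agree, and the lemma follows.

In the remaining case all constituents of dimension at least three are
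monomial with three blocks. Fix one, $\sigma=\langle x_1,x_2,x_3\rangle$,
and let $\sigma'$ be a constituent of dimension at most two. The second
derived group of $N$ is trivial on $\sigma'$ and has no invariants in
$\sigma$. So $\sigma\sigma'=\bigoplus_ix_i\sigma'$ is a sum of
$d=\dim x_3\sigma'$ constituents of dimension three. If $r$ swaps the first
two blocks, then $r-1$ has rank at least $d$ on
$x_1\sigma'\oplus x_2\sigma'$. By (P1), $r$ acts trivially on the
restriction of $\sigma'$ to the third block.

Let $\sigma_2$ be another constituent of dimension three. Some $r\in\cR$ is
nontrivial on both $\sigma$ and $\sigma_2$, since otherwise
$\sigma\sigma_2$ would be irreducible of dimension nine. Taking for
$\sigma'$ the module $\std$ of the partition of $\sigma_2$, we see that $r$
fixes the same block in both partitions. So the partitions agree.

It follows that the restriction of any constituent to a block is a sum of
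characters of the block stabilizer. Thus $\C^\Omega$ is a sum of monomial
modules. An element of $\cR$ preserving all blocks would be trivial on
every constituent of dimension three, hence on every $\sigma\sigma'$, and
hence on $\Omega$. So each $r\in\cR$ swaps two blocks and fixes the third
pointwise. Each monomial summand is therefore irreducible or equal to
$\C\oplus\std$.
\end{proof}

\subsection{Linear constituents}

The constituents of dimension one, together with the constants, form a
group $\mathcal L$ under multiplication.

\begin{lemma}\label{lem:chars}
Either $\mathcal L$ is cyclic, or it is a four-group generated by two
characters with disjoint supports.
\end{lemma}

\begin{proof}
By (P2), each character is constant on its support. If all nontrivial
characters have the same support, $\mathcal L$ is therefore cyclic. If
$\sigma$ and $\sigma'$ have different supports, the constancy of
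$\sigma\sigma'$ and $\sigma\sigma'^{-1}$ forces both to have order two. So
we may assume that $\mathcal L$ has exponent two.

We claim that any two supports are nested or disjoint. Otherwise there are
disjoint nonempty sets $\cP_1,\cP_2,\cP_3$ and characters $\sigma_{ij}$
with supports $\cP_i\cup\cP_j$. By (P3), each $\cP_i$ is half of the two
supports containing it. So the three groups $\Lambda_{\sigma_{ij}}$ have a
common subgroup $\Lambda_0$ of index two, and modulo $\Lambda_0$ they form
a four-group $\{1,s_{12},s_{13},s_{23}\}$. The curve $C_0=C/\Lambda_0$ is
rational, since its three quotients $B_{ij}$ are. The divisor belonging to
$\cP_1$ is the graph of an isomorphism $\iota\colon C_0\to C_0'$. For
$j=2,3$, both $(s_{1j},1)$ and $(1,s_{1j})$ carry it to the divisor
belonging to $\cP_j$. Hence $\iota^{-1}\Fr$ commutes with the four-group.

The two fixed points of $s_{13}$ form one $s_{12}$-orbit, which is
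preserved by $\iota^{-1}\Fr$. By Lemma~\ref{lem:linear}, its image
$b\in B_{12}$ is a branch point of the double cover given by
$\sigma_{12}$. On the other hand, $G_\Gamma\cap G_{\sigma_{13}}$ preserves
$\Omega$ by Proposition~\ref{prop:count}(iii). It also preserves
$Z_{\sigma_{12}}$, and hence the line $\sigma_{12}$, on which it acts by
$\pm1$. So this double cover descends to $B_{12}/\langle s_{13}\rangle$.
It is therefore unramified at the fixed point $b$, a contradiction.

Now take a largest support. It contains every other one. By (P3), each
other support is half of it, and two different halves are disjoint. Hence
$|\mathcal L|\le4$, and the lemma follows.
\end{proof}

\subsection{The dihedral case}

\begin{lemma}\label{lem:dihedral}
Suppose that the largest dimension of a constituent is two. Then $N$ has
an abelian subgroup $A$ of index two, of exponent greater than two and
with cyclic Sylow $2$-subgroup. Each $r\in\cR$ is an involution inverting
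$A$. Every irreducible representation of dimension two is a constituent,
and these constituents separate the points of $\Omega$.
\end{lemma}

\begin{proof}
Let $\dim\sigma=2$. Suppose that $r\in\cR$ is trivial on $\sigma$ and
nontrivial on a constituent $\sigma'$. If $\ker\sigma$ were irreducible on
$\sigma'$, then $\sigma\otimes\sigma'$ would be a constituent with
$\rk(r-1)=2$. So $\sigma'$ has dihedral image of order $8$, and
$\sigma'=\Ind_{N_1}^N\psi'$, where $N_1$ stabilizes the eigenlines of $r$
and $\psi'^2=1$. A constituent $\sigma''$ of $\sigma\sigma'$ has the form
$\Ind(\psi\psi')$, where $\sigma=\Ind\psi$. It contains the diagonal
reflection $r$, so its image also has order $8$, and $\psi^2=1$.

Let $\cP_0$ be the set of points with inertia outside $N_1$. By (P2), each
of the supports of $\sigma,\sigma',\sigma''$ contains $\cP_0$ and has size
$2|\cP_0|$. By (P3), the first two meet exactly in $\cP_0$. But then the
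third is their union, a contradiction.

Thus every $r\in\cR$ is a reflection on every constituent of dimension
two. It acts by $\pm1$ on a linear constituent $\sigma'$, since
$\sigma\sigma'$ is a constituent. So the even products of elements of $\cR$
form an abelian group $A$, inverted by each $r$. A point stabilizer $H$
meets $A$ trivially, since all subgroups of $A$ are normal. This gives the
last sentence of the lemma.

Suppose that $|A/A^2|\ge4$. By Lemma~\ref{lem:chars}, $|A/A^2|=4$ and
$|H|=2$. The constituents of dimension two are jointly faithful and have a
common stabilizer in $\Lambda'$. So those of the four cosets of $A^2$
outside $A$ which meet $\cR$ occur equally often. At least three occur,
since $\cR$ generates $N$. If all four occur, no two linear constituents
have disjoint supports. If three occur, some linear constituent has
support of size $\frac23|\cP_\sigma|$. These contradict
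Lemma~\ref{lem:chars} and (P3), respectively.
\end{proof}

\section{Proof of the main theorem}

We use two models of $\cH_{q+1}$ over $k$:
\begin{align}
 z&=x^{q+1}, & 1-z&=y^{q+1};\label{eq:H1}\\
 z&=x^qy, & 1-z&=xy^q.\label{eq:H2}
\end{align}
Both are abelian covers of the $z$-line, unramified outside $0,1,\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the sequence of counterexamples from Section~\ref{sec:red}, and
show that (ii) holds for it. By \eqref{eq:genus}, $q\ll g\ll q$. By
Lemma~\ref{lem:MW}(ii), it suffices to find the cover $Y\to X$ over $k$. If
a subgroup of $G_\Gamma$ fixes a point of $\Omega$, its fixed field in
$k(\widetilde\Gamma)$ contains a copy of $k(X)$ with bounded index.

\emph{Abelian case.} Suppose that $N$ acts on $\Omega$ through an abelian
group. If this group is cyclic, apply Lemma~\ref{lem:linear} to a faithful
character. We get $Y\colon w^m=u^q-u$ with $m\mid q+1$.

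Otherwise, by Lemma~\ref{lem:chars}, $|\Omega|=4$ and there are characters
$\sigma_1,\sigma_2$ with disjoint supports. They have the same curve $B$,
and the curve belonging to $\sigma_1\sigma_2$ is $B/\langle s\rangle$ for
an involution $s$. Let $\iota$ be the isomorphism $B\to B'$ belonging to
$\sigma_1$. As in the proof of Lemma~\ref{lem:chars}, $\iota^{-1}\Fr$
commutes with $s$, and both double covers descend to $B/\langle s\rangle$.
So $\iota^{-1}\Fr$ swaps the fixed points of $s$. In a suitable coordinate,
$s(u)=-u$ and the two branch sets are $u^{q+1}=\pm1$.

Put $v=u^2$ and $\nu=(q+1)/2$. The cover given by $\sigma_1\sigma_2$ is
unramified at $v=0$, by Lemma~\ref{lem:linear}. So $X$ is covered by the
curve
\[
 w_+^2=v^\varepsilon(1+v^\nu),\qquad w_-^2=v^\varepsilon(1-v^\nu),
 \qquad\varepsilon\in\{0,1\}.
\]
Set $v=2^{1/\nu}xy$. On \eqref{eq:H1} we have
$1\pm v^\nu=(x^\nu\pm y^\nu)^2$, and on \eqref{eq:H2} we have
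$1\pm v^\nu=xy(x^{\nu-1}\pm y^{\nu-1})^2$. Thus $k(v,w_+,w_-)$ embeds in the
Hermitian function field for either value of $\varepsilon$. Adjoining $z$,
which has degree two over $k(v)$, gives $Y$.

\emph{Nonabelian case.} Now Lemma~\ref{lem:large} or
Lemma~\ref{lem:dihedral} applies. All nonlinear constituents have the same
support. So they share the curve $B$, the group $G_0=G_\sigma$ and the
elements $\phi$ of Proposition~\ref{prop:count}. We first define a subgroup
$G_1\le G_0$ and characters $\psi$ of $G_1$.

In the situation of Lemma~\ref{lem:large}, conjugation by $G_0$ and by
$\phi$ induces automorphisms of $S_n$ preserving transpositions, and these
are inner. So the action on blocks extends to $G_0$. Let $G_1$ be the
stabilizer of the first block. After multiplying $\phi$ by an element of
$N$, we may assume that it normalizes $G_1$. In a monomial constituent,
$\C x_1$ is the only line stable under $N\cap G_1$. So $G_1$ acts on it,
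through $\hat\sigma$, by a character $\psi$.

In the situation of Lemma~\ref{lem:dihedral}, $G_0$ and $\phi$ send each
character of $A$ to itself or to its inverse. For the character of order
two, this holds because there is at most one. A group is not a union of
two proper subgroups, so each of them acts on $A$ by $\pm1$. Let $G_1$ be
the centralizer of $A$, and adjust $\phi$ to act by $-1$. Let the $\psi$ be
the characters by which $G_1$ acts on the eigenlines of $A$ in the
two-dimensional $\hat\sigma$.

In both situations the form of Proposition~\ref{prop:count}(iv) is nonzero
on each of these lines. So \eqref{eq:kummer} applies to each $\psi$. The
$\psi$ are unramified along long divisors. By
Proposition~\ref{prop:count}(iii), their common kernel in
$G_\Gamma\cap G_1$ fixes a point of $\Omega$.

Next we claim that, in suitable coordinates on $B$ and $B'$,
\begin{equation}\label{eq:surface}
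 E^{G_1}=k(u,z),\qquad uu'=z^a(1-z)^b,\qquad\gcd(a,b)=1.
\end{equation}
The monodromy group of each general fibre contains $N$. So in the first
situation this is Lemma~\ref{lem:trinomial}. In the second,
Lemma~\ref{lem:rigid} shows that the double cover $E^{G_1}$ has at most
three branch points on a general fibre, and hence exactly two. It is
therefore branched along $\Delta$ and one fibre of each ruling. If these
three curves had a common point, the cover would be $z^2=u+u'$. All its
fibres would be irreducible, and every $\psi$ would be a product of
characters from $B$ and $B'$. Then $\psi$ would be trivial on $A$, which is
false. So \eqref{eq:surface} holds with $a=b=1$.

The map $\phi$ preserves $\Delta$, which has equation $uu'=\kappa$ with
$\kappa\in\F_p^*$. It swaps the totally ramified fibres $u=\infty$ and
$u'=\infty$. After replacing $(u,u')$ by $(\lambda u,u'/\lambda)$ for a
suitable $\lambda$, we have $\phi u=u'$ and $\phi u'=u$. By
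\eqref{eq:surface}, either $\phi z=z$, or $a=b=1$ and $\phi z=1-z$.

By unique factorization in $k[u,z]$, each $\psi$ has a Kummer generator
with
\[
 w^m=\mu\,h(u)h'(u'),\qquad \mu=z^i(1-z)^j .
\]
Put $h_1(u')=\phi(h(u))\,h'(u')^q$. By \eqref{eq:kummer},
$\phi(\mu)\mu^qh_1(u')$ is an $m$-th power in $\overline{k(u)}(z)$. The
fibres of $u'$ over $k^*$ are reduced. So $h_1=u'^e$ up to an $m$-th power,
for some $e$, and
\begin{equation}\label{eq:power}
 \phi(\mu)\,\mu^q\,z^{ae}(1-z)^{be}\ \text{ is an $m$-th power.}
\end{equation}
On $\widetilde\Gamma$ we have $u'=u^q$ and $h_1(u^q)=(h(u)h'(u^q))^q$. So
there $u^{q+1}=z^a(1-z)^b$, and we may take $w^m=\mu u^e$. That is,
\[
 w=z^\xi(1-z)^\eta,\qquad
 \xi=\frac1m\Bigl(i+\frac{ae}{q+1}\Bigr),\quad
 \eta=\frac1m\Bigl(j+\frac{be}{q+1}\Bigr).
\]

If $\phi z=z$, then \eqref{eq:power} says that $(q+1)\xi$ and $(q+1)\eta$
are integers. So $u$ and all the $w$ are monomials in the coordinates of
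\eqref{eq:H1}. If $\phi z=1-z$, it says that $q\xi+\eta$ and $\xi+q\eta$
are integers. Then $u=xy$ and all the $w$ are monomials in the coordinates
of \eqref{eq:H2}. In either case the field generated by $z$, $u$ and the
$w$ lies between $k(z)$ and the Hermitian function field, and it contains
$k(X)$ with bounded index. This is the required curve $Y$.

Thus (ii) holds with a bounded constant, contrary to the choice of the
sequence.
\end{proof}

\end{document}
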